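\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Kostant's problem for atypical simple supermodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Kostant's problem for simple $\mathfrak{gl}(m|n)$-modules with
atypical central character. When no atypical entry is repeated, for example
for regular weights, we prove that the problem reduces to the even part
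exactly in the totally disconnected case. This gives a complete answer for
regular antidominant simple highest weight modules. In contrast to the case
of Lie algebras, such modules can be Kostant negative. In atypicality one we
obtain a reduction without any further assumptions. In particular, every
primitive quotient of $U(\mathfrak{gl}(m|1))$ is Morita equivalent to a
primitive quotient of $U(\mathfrak{gl}_m)$, by an equivalence which preserves
the answer to Kostant's problem for all simple modules.
\end{abstract}

\maketitle

\section{Introduction and description of results}\label{s1}

Let $M$ be a module over a finite dimensional complex Lie algebra or
superalgebra. Each element of the universal enveloping algebra acts on $M$ by
an operator which generates a finite dimensional module under the adjoint
action. {\em Kostant's problem}, see \cite{Jo}, asks whether all such
operators arise in this way. If they do, $M$ is called {\em Kostant positive},
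and otherwise {\em Kostant negative}. For reductive Lie algebras, Joseph proved
that all Verma modules are Kostant positive. In particular, so are all simple
highest weight modules with antidominant highest weight. The first Kostant
negative simple highest weight module in type $A$ was found in \cite{MS}.
We refer to \cite{Ma} for a survey of the many results obtained since.

For Lie superalgebras, Kostant positivity is used to describe tensor products
of simple and finite dimensional modules, see \cite{CM,CCM}, but much less is
known about it. Let $\g=\gl(m|n)$, with even part $\g_0=\gl_m\oplus\gl_n$.
By \cite{CM}, there is a natural bijection $V\mapsto L(V)$ from simple
$\g_0$-modules to simple $\g$-modules. So the basic question is whether
Kostant's problem for $L(V)$ can be reduced to the even part. For typical
central characters, Gorelik proved positivity of Verma modules, see \cite{Go1},
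and there is an equivalence with a category of $\g_0$-modules, see \cite{Go2}.
For weights far from the walls, equivalences of this kind go back to Penkov
\cite{Pe}. Chen \cite{Ch} obtained several reduction results for Whittaker
modules. To our knowledge, the question has remained open for atypical simple
modules, even for $\gl(m|1)$.

To state our results, we write a central character of $\g_0$ as a pair
$\chi=(A\,|\,B)$ of multisets of complex numbers of sizes $m$ and $n$, see
Subsection~\ref{s2.5}. The elements of the multiset $A\cap B$ are the
{\em atypical values}, and their number is the {\em atypicality}. We say that
$\chi$ is
\begin{itemize}
\item {\em non-degenerate} if each atypical value occurs exactly once in $A$
and exactly once in $B$ (this is automatic for regular $\chi$);
\item {\em totally disconnected} if, for any atypical values $x$ and $y$ with
$y-x\in\Z_{>0}$, at least one of $x+1,\dots,y-1$ occurs neither in $A$ nor
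in $B$.
\end{itemize}
The second term is borrowed from the character theory of finite dimensional
modules, see \cite{SZ}. Our first main result, see Theorems~\ref{thm-pos}
and~\ref{thm-neg}, is the following.

{\bf Theorem A.} {\em For a non-degenerate central character $\chi$ of $\g_0$,
the following conditions are equivalent.
\begin{enumerate}[$($a$)$]
\item $\chi$ is totally disconnected.
\item Taking the highest layer is a Morita equivalence between the minimal
primitive quotient $R_\chi$ of $U(\g)$ and $U(\g_0)/U(\g_0)\ker\chi$
(see Subsections~\ref{s2.3} and~\ref{s2.5}).
\item For every simple $\g_0$-module $V$ with central character $\chi$, the
module $L(V)$ is Kostant positive if and only if $V$ is.
\item The module $L(V)$ is Kostant positive for some (equivalently, every)
simple Verma module $V$ over $\g_0$ with central character $\chi$.
\end{enumerate}}

The equivalence of (a) and (d) solves Kostant's problem for all simple highest
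weight $\g$-modules with regular antidominant highest weight. Our second main
result, see Theorem~\ref{thm-one} and Corollary~\ref{cor-one}, removes the
non-degeneracy assumption in atypicality one. It covers all simple modules over
$\gl(m|1)$.

{\bf Theorem B.} {\em Let $L$ be a simple $\g$-module of atypicality at most
one. Then there is an explicitly constructed simple $\g_0$-module $L^\sharp$
such that:
\begin{enumerate}[$($a$)$]
\item the algebras $U(\g)/\Ann L$ and $U(\g_0)/\Ann L^\sharp$ are Morita
equivalent;
\item $L$ is Kostant positive if and only if $L^\sharp$ is.
\end{enumerate}}

Together, the two theorems show that all antidominant simple modules with a
given central character are Kostant positive if and only if the atypicality is
at most one, see Corollary~\ref{cor-joseph}. We make no integrality
assumptions. In atypicality at least two, we do not treat degenerate $\chi$.
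If $\chi$ is not totally disconnected, we determine the answer only for the
antidominant modules.

Our proofs combine odd reflections with the translation functors of \cite{Br}.
Comparing annihilators by means of these functors is a technique from
\cite{CMu}, where inclusions between primitive ideals in atypicality one were
already described in terms of the even part. To prove negativity, we construct
two functors which agree on a given simple module but differ on a module with
larger annihilator. This adapts the idea behind K{\aa}hrstr{\"o}m's condition,
see \cite{KMM}.

\section{Preliminaries}\label{s2}

\subsection{The general linear superalgebra}\label{s2.1}

Let $\g=\gl(m|n)$, where $m,n\geq 1$. The identity matrix $z\in\gl_m$ defines
the grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$. Set $U=U(\g)$ and $U_0=U(\g_0)$,
with centers $Z(\g)$ and $Z(\g_0)$. All $\g$-modules are supermodules, and we
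do not distinguish between a module and its parity shift. By $\cO$ we denote
the category of $\g$-modules whose restriction belongs to the BGG category
for $\g_0$.

\subsection{Kostant's problem}\label{s2.2}

For $\g$-modules $M$ and $N$, let $\cL(M,N)$ be the space of linear maps
$M\to N$ which are locally finite under the adjoint action. Then $M$ is Kostant
positive if and only if $U/\Ann M=\cL(M,M)$. As $U$ is finitely generated over
$U_0$, local finiteness can be tested on $\g_0$. For a finite dimensional
$\g$-module $Y$, we have
\begin{equation}\label{eq-L}
\cL(M,Y\otimes N)=Y\otimes\cL(M,N),\qquad
\cL(Y\otimes M,N)=Y^*\otimes\cL(M,N).
\end{equation}
We will use the following classical facts about $\g_0$.
\begin{itemize}
\item Every simple module has a central character, see
\cite[Proposition~2.6.8]{Di}, and has the same annihilator as some simple
highest weight module, see \cite{Du}.
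\item The annihilator of a Verma module with central character $\chi$ is
$U_0\ker\chi$, see \cite[Theorem~8.4.3]{Di}.
\item Verma modules are Kostant positive, see \cite[Corollary~6.4]{Jo}.
\end{itemize}

\subsection{Simple modules and their highest layers}\label{s2.3}

Let $V$ be a simple $\g_0$-module, and let $\g_1$ act on it by zero. The Kac
module $U\otimes_{U(\g_0\oplus\g_1)}V\cong\Lambda(\g_{-1})\otimes V$ has a
unique simple quotient $L(V)$. Every simple $\g$-module is of this form, for a
unique $V$, see \cite{CM}. We call $V$ the {\em highest layer} of $L(V)$. It is
the eigenspace for the highest eigenvalue of $z$.

If $M$ is a simple module or a highest weight module, then $z$ acts on $M$
semi-simply with finitely many eigenvalues, and the parity operator is a
polynomial in $z$. So all modules over $U/\Ann M$ are canonically graded, and
we may treat $U/\Ann M$ as an ordinary algebra. For $M=L(V)$, this algebra
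contains the projection $e$ onto $V$ along the other eigenspaces of $z$. By
{\em taking the highest layer} we mean the functor $N\mapsto eN$.

The first claim of the next lemma is essentially known, cf.\ \cite{Le}.

\begin{lemma}\label{lem-layer}
Let $V$ and $V'$ be simple $\g_0$-modules and $R=U/\Ann L(V)$.
\begin{enumerate}[$($a$)$]
\item\label{layer-a} If $\Ann V\subset\Ann V'$, then
$\Ann L(V)\subset\Ann L(V')$.
\item\label{layer-b} We have $eRe=U_0/\Ann V$.
\item\label{layer-c} If $L(V)$ is Kostant positive, then so is $V$. The
converse holds if $ReR=R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi:U\to U_0$ be the projection along $\g_{-1}U+U\g_1$. Then
$euv=\pi(u)v$, for $u\in U$ and $v\in V$. This gives Claim~\eqref{layer-b}.
Since $L(V)$ is simple, $u$ annihilates it if and only if $eUuUV=0$, that is,
$\pi(UuU)\subset\Ann V$. This gives Claim~\eqref{layer-a}.

Consider the $R$-bimodule $Q=\cL(L(V),L(V))/R$. As $e$ commutes with $\g_0$, we
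have $eQe=\cL(V,V)/(U_0/\Ann V)$. So $Q=0$ implies positivity of $V$. If
$ReR=R$, then $Q=R(eQe)R$, and the converse follows.
\end{proof}

\subsection{Labels and odd reflections}\label{s2.4}

Let $\varepsilon_1,\dots,\varepsilon_m,\delta_1,\dots,\delta_n$ be the weights
of the natural module $\mathbb{V}=\C^{m|n}$. They are pairwise orthogonal, with
$(\varepsilon_i,\varepsilon_i)=1$ and $(\delta_j,\delta_j)=-1$. Borel
subalgebras with the standard even part correspond to {\em shuffles} $s$ of the
words $\varepsilon_1\dots\varepsilon_m$ and $\delta_1\dots\delta_n$. In the
{\em standard} shuffle all $\varepsilon$'s come first, and in the
{\em opposite} shuffle $\op$ all $\delta$'s come first.

Let $\rho_s$ be the half-sum of the positive even roots minus the half-sum of
the positive odd roots. We have the Verma module $\Delta^s(\lambda)$ and its
simple quotient $L^s(\lambda)$. We omit $s$ if it is standard. The
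corresponding $\g_0$-modules are $\Delta_0(\lambda)$ and $L_0(\lambda)$. The
{\em $a$-labels} and the {\em $b$-labels} of $\lambda$ with respect to $s$ are
\begin{displaymath}
a_i=(\lambda+\rho_s,\varepsilon_i)\quad\text{and}\quad
b_j=(\lambda+\rho_s,\delta_j),
\end{displaymath}
and we write $\lambda=(a_1,\dots,a_m\,|\,b_1,\dots,b_n)$. Adding
$\varepsilon_i$ to $\lambda$ raises $a_i$ by one, while adding $\delta_j$
lowers $b_j$ by one.

Suppose that $\varepsilon_i$ immediately precedes $\delta_j$ in $s$, and let
$s'$ be obtained by swapping these two letters. The rule for odd reflections,
see \cite[Section~1.4]{CW}, says that $L^s(\lambda)\cong L^{s'}(\lambda')$,
where:
\begin{itemize}
\item if $a_i\neq b_j$, then $\lambda'$ has the same labels as $\lambda$;
\item if $a_i=b_j$, then these two labels are raised by one and the others
are unchanged.
\end{itemize}

In the second case, $\gamma=\varepsilon_i-\delta_j$ is a simple root for $s$
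and $(\lambda,\gamma)=0$. Hence $\lambda$ is a character of the minimal
parabolic subalgebra associated with $\gamma$. We denote the induced module by
$\Delta^s_\gamma(\lambda)$. It has $L^s(\lambda)$ as its simple quotient. For
this module, we call the two labels $a_i$ and $b_j$ {\em frozen}.

For $y-x\in\Z_{\geq0}$, we write $[x,y]=\{x,x+1,\dots,y\}$. Inequalities
between complex numbers always refer to numbers in the same coset of $\Z$.

\subsection{Central characters}\label{s2.5}

The {\em charge} of a highest weight module is the function $\C\to\Z$ which
sends $c$ to the number of $a$-labels equal to $c$ minus the number of
$b$-labels equal to $c$. Two highest weight $\g$-modules, for arbitrary
shuffles, have the same central character if and only if they have the same
charge, see \cite[Section~2.2]{CW}.

The central character of $L_0(\lambda)$ determines, and is determined by, the
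multisets $A$ and $B$ of standard $a$- and $b$-labels of $\lambda$. We denote
it by $\chi=(A\,|\,B)$. The atypicality $|A\cap B|$ depends only on the charge.

The weight $\lambda$ is {\em antidominant} if, within each coset of $\Z$, its
standard $a$-labels weakly increase and its standard $b$-labels weakly
decrease. This means exactly that $\Delta_0(\lambda)$ is simple. For an
antidominant $\lambda$ with $\g_0$-central character $\chi$, set
\begin{displaymath}
R_\chi:=U/\Ann L(\lambda).
\end{displaymath}
By Lemma~\ref{lem-layer}, this does not depend on the choice of $\lambda$, and
$eR_\chi e=U_0/U_0\ker\chi$. Moreover, $L(V)$ is an $R_\chi$-module for every
simple $V$ with central character $\chi$. It is in this sense that we call
$R_\chi$ a {\em minimal} primitive quotient.

\section{Translation functors}\label{s3}

\subsection{Definition}\label{s3.1}

For $c\in\C$, let $\alpha_c:\C\to\Z$ have value $1$ at $c+1$, value $-1$ at
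$c$ and value $0$ elsewhere. These functions are linearly independent. Let
$M\in\cO$ have a generalized central character, of charge $\kappa$. Following
\cite{Br}, define
\begin{displaymath}
F_c^{(k)}M\subset\Lambda^k\mathbb{V}\otimes M\quad\text{and}\quad
E_c^{(k)}M\subset\Lambda^k\mathbb{V}^*\otimes M
\end{displaymath}
as the generalized eigenspaces of $Z(\g)$ of charge $\kappa+k\alpha_c$ and
$\kappa-k\alpha_c$, respectively. We say that these functors have
{\em color} $c$. They are exact and biadjoint to each other. Any composition of
such functors will be called a {\em translation functor}.

For finite dimensional $Y\in\cO$, the center acts on $Y\otimes M$ through a
finite dimensional algebra. So the projections onto generalized eigenspaces are
given by central elements. The algebra $\End(Y)\otimes U/\Ann M$ acts
faithfully on $Y\otimes M$, and it acts on $Y\otimes N$ for any module $N$ over
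$U/\Ann M$. Therefore a translation functor $\theta$ is defined on all such
$N$, as the image in $Y\otimes N$ of a fixed idempotent of
$\End(Y)\otimes U/\Ann M$, for a suitable $Y$. Moreover,
\begin{equation}\label{eq-ann}
\Ann M\subset\Ann N\quad\text{implies}\quad
\Ann\theta M\subset\Ann\theta N.
\end{equation}
In particular, in this situation $\theta N\neq0$ implies $\theta M\neq 0$.

\subsection{Action on induced modules}\label{s3.2}

By an {\em $F_c$-step} we mean raising an $a$-label from $c$ to $c+1$, or
lowering a $b$-label from $c+1$ to $c$. An {\em $E_c$-step} is the inverse of
an $F_c$-step.

\begin{lemma}\label{lem-flag}
\begin{enumerate}[$($a$)$]
\item\label{flag-a} The module $F_c^{(k)}\Delta^s(\lambda)$ has a filtration
with subquotients $\Delta^s(\mu)$, one for each $\mu$ obtained from $\lambda$
by applying $F_c$-steps to $k$ different labels.
\item\label{flag-b} The same holds for $\Delta^s_\gamma$ in place of
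$\Delta^s$, with steps applied only to non-frozen labels, provided that the
frozen labels are not equal to $c$.
\end{enumerate}
Both claims also hold for $E_c^{(k)}$ and $E_c$-steps.
\end{lemma}

\begin{proof}
The module $\Lambda^k\mathbb{V}\otimes\Delta^s(\lambda)$ is filtered by
$\Delta^s(\lambda+\eta)$, where $\eta$ runs through the weights of
$\Lambda^k\mathbb{V}$. These weights have multiplicity one. Adding $\eta$
amounts to $k$ steps of some colors $c_1,\dots,c_k$, and it changes the charge
by $\sum_i\alpha_{c_i}$. This equals $k\alpha_c$ if and only if all $c_i=c$, in
which case no label moves twice. Claim~\eqref{flag-a} follows.

Let $\gamma=\varepsilon_i-\delta_j$ and $a_i=b_j=x$. Over the Levi subalgebra,
$\mathbb{V}=W\oplus W'$, where $W$ has the weights $\varepsilon_i,\delta_j$ and
$W'$ is a sum of characters. The summand $\Lambda^kW'$ of $\Lambda^k\mathbb{V}$
contributes the subquotients listed in Claim~\eqref{flag-b}. For $r\geq1$, the
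module $\Lambda^rW$ is simple with highest weight
$\varepsilon_i+(r-1)\delta_j$. So each highest weight coming from
$\Lambda^rW\otimes\Lambda^{k-r}W'$ involves a step of color $x\neq c$, and
does not contribute.

The proof for $E_c^{(k)}$ is the same. Here $\Lambda^rW^*$ has highest weight
$-r\delta_j$, which again involves a step of color $x$.
\end{proof}

\subsection{Non-vanishing on simple modules}\label{s3.3}

\begin{lemma}\label{lem-nonzero}
Let $k>0$.
\begin{enumerate}[$($a$)$]
\item\label{nz-a} Assume that exactly $k$ standard $a$-labels of $\lambda$
equal $c$ and no $a$-label equals $c+1$. Let $\lambda'$ be obtained by raising
these $k$ labels by one. Then $L(\lambda')$ is a subquotient of
$F_c^{(k)}L(\lambda)$.
\item\label{nz-b} The same holds for $b$-labels and $E_c^{(k)}$.
\item\label{nz-c} Assume that, for the opposite shuffle, exactly $k$ of the
$a$-labels of $\lambda$ equal $c+1$ and no $a$-label equals $c$. Then
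$E_c^{(k)}L^{\op}(\lambda)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove Claim~\eqref{nz-a}. Let $Y=\Lambda^k\C^m\subset\Lambda^k\mathbb{V}$.
The subspace $Y\otimes L_0(\lambda)$ of $\Lambda^k\mathbb{V}\otimes L(\lambda)$
is killed by $\g_1$. Let $\tau$ be the exact functor of tensoring with $Y$ and
projecting onto the $\g_0$-central character of $\lambda'$.

Suppose that $\mu$ has the same $\g_0$-central character as $\lambda$. As in
Lemma~\ref{lem-flag}, we get $\tau\Delta_0(\mu)\cong\Delta_0(\mu')$, where
$\mu'$ is obtained by raising all $a$-labels equal to $c$. The map
$\mu\mapsto\mu'$ is injective, so $\tau$ is injective on the Grothendieck group
for this central character. Therefore $\tau L_0(\lambda)$ is a non-zero
quotient of $\Delta_0(\lambda')$. Its generator is a singular vector of weight
$\lambda'$ in $F_c^{(k)}L(\lambda)$, as required.

For Claim~\eqref{nz-b}, use $Y=S^k(\C^n)^*\subset\Lambda^k\mathbb{V}^*$, which
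is killed by $\g_1$. For Claim~\eqref{nz-c}, use
$Y=\Lambda^k(\C^m)^*\subset\Lambda^k\mathbb{V}^*$, which is killed
by $\g_{-1}$.
\end{proof}

\subsection{Translation equivalences}\label{s3.4}

We need a version of the translation principle which applies to all modules
over a quotient of $U$.

\begin{proposition}\label{prop-equiv}
Let $\{\theta,\theta^*\}=\{F_c^{(k)},E_c^{(k)}\}$, and let $M$ and $M'$ be
highest weight modules such that $\theta M\cong M'$ and $\theta^*M'\cong M$.
Then $\theta$ and $\theta^*$ are mutually inverse equivalences between the
module categories of $U/\Ann M$ and $U/\Ann M'$. For any simple module $N$ over
$U/\Ann M$, they restrict to a Morita equivalence between $U/\Ann N$ and
$U/\Ann\theta N$, and $N$ is Kostant positive if and only if $\theta N$ is.
\end{proposition}

\begin{proof}
By \eqref{eq-ann}, the functors act between the stated categories. The
adjunction morphisms $\eta:\mathrm{Id}\to\theta^*\theta$ and
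$\zeta:\theta^*\theta\to\mathrm{Id}$ are non-zero on $M$, since
$\theta M\neq0$. As $\theta^*\theta M\cong M$ and $\End_\g(M)=\C$, we can
rescale them to be mutually inverse on $M$. Both morphisms are built from
evaluation, coevaluation and central projections. So they are given by matrices
with entries in $U/\Ann M$. Any identity between such matrices which holds on
$M$ holds on all modules over $U/\Ann M$. Thus
$\theta^*\theta\cong\mathrm{Id}$ and, similarly,
$\theta\theta^*\cong\mathrm{Id}$.

Set $R=U/\Ann N$ and $R'=U/\Ann\theta N$. By \eqref{eq-ann}, our equivalence
restricts to an equivalence between $R$-modules and $R'$-modules. It is given
by tensoring with a bimodule $p(Y\otimes R)$, for an idempotent
$p\in\End(Y)\otimes R$. By Morita theory and \eqref{eq-L}, respectively,
\begin{displaymath}
R'=p\big(\End(Y)\otimes R\big)p\quad\text{and}\quad
\cL(\theta N,\theta N)=p\big(\End(Y)\otimes\cL(N,N)\big)p.
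\end{displaymath}
So positivity of $N$ implies positivity of $\theta N$. The converse follows by
symmetry.
\end{proof}

\begin{corollary}\label{cor-move}
Let $s$ be any shuffle. Assume that exactly $k>0$ labels of $\lambda$ equal
$c$, that these are all $a$-labels or all $b$-labels, and that no label equals
$c+1$. Let $\lambda'$ be obtained by raising these $k$ labels by one. Set
$T_c=F_c^{(k)}$ in the case of $a$-labels and $T_c=E_c^{(k)}$ in the case of
$b$-labels. Then $T_cL^s(\lambda)\cong L^s(\lambda')$, and $L^s(\lambda)$ is
Kostant positive if and only if $L^s(\lambda')$ is.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem-flag}\eqref{flag-a}, Proposition~\ref{prop-equiv} applies to
$M=\Delta^s(\lambda)$ and $M'=\Delta^s(\lambda')$. The equivalence matches the
simple quotients of these modules.
\end{proof}

\section{Reduction to the even part}\label{s4}

\subsection{Main result}\label{s4.1}

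\begin{theorem}\label{thm-pos}
If $\chi$ is non-degenerate and totally disconnected, then
$R_\chi eR_\chi=R_\chi$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm-pos}}\label{s4.2}

Let $\chi=(A\,|\,B)$ and $X=A\cap B$. Write $A=A^\circ+X$ and $B=B^\circ+X$ as
sums of multisets. By non-degeneracy, $X$ is a set disjoint from both $A^\circ$
and $B^\circ$. Fix an antidominant $\lambda$ with $\g_0$-central character
$\chi$.

Suppose that the claim fails. Then some simple $R_\chi$-module is killed by
$e$. By Duflo's theorem and Lemma~\ref{lem-layer}\eqref{layer-a}, we can take
it to be a highest weight module $L(\nu)$. It has the same charge as
$L(\lambda)$. So the central character of $L_0(\nu)$ is
$\chi'=(A^\circ+X'\,|\,B^\circ+X')$, for some multiset $X'$. We have
$X'\neq X$, for otherwise $e$ would act as the identity on $L_0(\nu)$.

\begin{lemma}\label{lem-x}
There is $x\in X$ such that $x\notin X'$ and such that $X$ and $X'$ have the
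same number of elements in $x-\Z_{\geq0}$.
\end{lemma}

\begin{proof}
The annihilator of $L(\lambda)$ in $Z(\g_0)$ kills $L(\nu)$. So $\chi'$ occurs
in $L(\lambda)$ and hence in $\Lambda(\g_{-1})\otimes\Delta_0(\lambda)$. It
follows that $A^\circ+X'$ is obtained from $A^\circ+X$ by subtracting
non-negative integers from its elements. Consequently, $X$ and $X'$ have
equally many elements in each coset of $\Z$, and $X'$ has at most as many
elements as $X$ in each set $c+\Z_{\geq0}$. Now choose a coset on which $X$ and
$X'$ differ, and let $x$ be its largest element with different multiplicities
in $X$ and $X'$.
\end{proof}

Fix such an $x$. For a multiset $S$ and $r\leq x$, let $S[r]$ be the number of
elements of $S$ in $[r,x]$. Given a weight $\mu$, call a number {\em double} if
it is both a standard $a$-label and a standard $b$-label of $\mu$, and
{\em empty} if it is neither. We say that $r\leq x$ is {\em good} for $\mu$ if,
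for every $c\in[r,x]$, the interval $[c,x]$ contains at least as many empty
numbers as double ones.

\begin{lemma}\label{lem-count}
If $r$ is good for $\nu$, then $X'[r]\leq X[r]-1$.
\end{lemma}

\begin{proof}
We first remove all double numbers from $[r,x]$ by translation. Let $c$ be the
largest double number in $[r,x]$. As $r$ is good, $[c,x]$ contains an empty
number. Let $d$ be the smallest one. Using Lemma~\ref{lem-nonzero}\eqref{nz-a}
and \eqref{nz-b}, raise all labels equal to $d-1$, then all labels equal to
$d-2$, and so on, down to those equal to $c+1$. After that, raise the
$a$-labels equal to $c$. Now no number in $[c,d]$ is double or empty. We have
lost exactly one double number, namely the largest one, and exactly one empty
number to the right of it. So $r$ is still good, and we can repeat the
procedure.

We obtain a translation functor $\theta$, whose colors $c$ satisfy
$r\leq c<x$, such that $\theta L(\nu)$ has a subquotient $L(\nu')$ with no
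double numbers in $[r,x]$. No label has entered or left $[r,x]$. Hence the
charge $\kappa$ of $L(\nu')$ satisfies
\begin{equation}\label{eq-lower}
\sum_{c\in[r,x]}\max(\kappa(c),0)=A^\circ[r]+X'[r].
\end{equation}
By \eqref{eq-ann}, we also have $\theta L(\lambda)\neq0$.

Let $a_p=b_q=x$ be the two labels of $\lambda$ equal to $x$. Consider the
shuffle
\begin{equation}\label{eq-shuffle}
s=\varepsilon_1\dots\varepsilon_{p-1}\,\delta_1\dots\delta_{q-1}\,
\varepsilon_p\,\delta_q\,\varepsilon_{p+1}\dots\varepsilon_m\,
\delta_{q+1}\dots\delta_n .
\end{equation}
It is obtained from the standard one by swapping $\varepsilon_i$ with
$\delta_j$ for all $i\geq p$ and $j\leq q$ such that $(i,j)\neq(p,q)$. By
antidominance, all labels in $x+\Z$ which take part in these swaps, except
$a_p$ and $b_q$, are greater than $x$. They can only increase. So $a_p$ and
$b_q$ never change, and the labels in $x-\Z_{\geq0}$ stay the same.

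Thus $L(\lambda)$ is a quotient of a module $\Delta^s_\gamma(\mu)$, where
$\gamma=\varepsilon_p-\delta_q$, with frozen labels equal to $x$ and with
exactly $A^\circ[r]+X[r]-1$ non-frozen $a$-labels in $[r,x]$. By
Lemma~\ref{lem-flag}\eqref{flag-b}, the non-zero module
$\theta\Delta^s_\gamma(\mu)$ is filtered by modules $\Delta^s_\gamma(\mu')$
with the same number of non-frozen $a$-labels in $[r,x]$. Their charge is
$\kappa$, and the contributions of the two frozen labels to it cancel.
Therefore the left hand side of \eqref{eq-lower} is at most
$A^\circ[r]+X[r]-1$.
\end{proof}

The number $x$ is empty, and hence good, for $\nu$. For all sufficiently small
$r$, we have $X'[r]=X[r]$ by Lemma~\ref{lem-x}, so such $r$ are not good by
Lemma~\ref{lem-count}. Let $r$ be the smallest good number. As $r-1$ is not
good, $[r,x]$ contains equally many double and empty numbers for $\nu$.

Let $f$ be the number of elements of $[r,x]$ which occur neither in $A^\circ$
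nor in $B^\circ$. Each of them is double or empty for $\nu$, and each double
number belongs to $X'$. Hence $f\leq 2X'[r]$. On the other hand, these $f$
elements include all elements of $X\cap[r,x]$. As $\chi$ is totally
disconnected, they also include a number between any two consecutive elements
of $X\cap[r,x]$. Together with Lemma~\ref{lem-count}, this gives
\begin{displaymath}
2X[r]-1\leq f\leq 2X'[r]\leq 2X[r]-2.
\end{displaymath}
This contradiction proves Theorem~\ref{thm-pos}.

\section{Kostant negative antidominant modules}\label{s5}

\subsection{Main result}\label{s5.1}

\begin{theorem}\label{thm-neg}
Let $\lambda$ be antidominant, with $\g_0$-central character $\chi$. If $\chi$
is non-degenerate and not totally disconnected, then $L(\lambda)$ is Kostant
negative.
\end{theorem}

\subsection{The smallest example}\label{s5.2}

Let $\g=\gl(2|2)$ and $L=L(0,1\,|\,1,0)$. Odd reflections give
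$L\cong L^{\op}(1,2\,|\,2,1)$. So $z$ has three eigenspaces on $L$, and the
highest and the lowest one are isomorphic over $[\g_0,\g_0]$. Such an
isomorphism and its inverse belong to $\cL(L,L)$. If $L$ were Kostant positive,
these two eigenspaces would therefore be isomorphic in every module over
$U/\Ann L$. However, $L(1,0\,|\,0,1)$ is a one-dimensional module over this
algebra, on which $z$ acts by the highest eigenvalue. So $L$ is Kostant
negative.

In general, we have to translate $L$ before comparing the two eigenspaces.

\subsection{Proof of Theorem~\ref{thm-neg}}\label{s5.3}

Choose atypical values $x<y$ such that all numbers in $[x,y]$ are labels of
$\lambda$. Among such pairs in the given coset, take $x$ smallest possible, and
then $y$ smallest possible. Then no number strictly between $x$ and $y$ is
atypical.

Let $d<x$ be the largest number which is not a label. By the choice of $x$,
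none of $d+1,\dots,x-1$ is atypical. We lower the labels with these values by
one, starting from the smallest. By Corollary~\ref{cor-move}, this does not
affect Kostant positivity. It also preserves our assumptions. So we may assume
that
\begin{equation}\label{eq-gap}
x-1\text{ is not a label of }\lambda.
\end{equation}

\begin{lemma}\label{lem-theta}
There is a translation functor $\theta$ such that
$\theta L(\lambda)\cong L^{\op}(\mu)$, where the labels of $\mu$ are those of
$\lambda$ raised by one. It is a composition of functors $T_c$ from
Corollary~\ref{cor-move}, one for each non-atypical value $c$ of a label of
$\lambda$. Within each coset of $\Z$, they are applied in decreasing order
of $c$.
\end{lemma}

\begin{proof}
Pass from the standard shuffle to the opposite one by swaps
$\varepsilon_i\delta_j\mapsto\delta_j\varepsilon_i$. Each atypical value $u$
determines one of these swaps, namely that of the two letters originally
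labeled by $u$. If $u<u'$ are atypical, then antidominance implies that the
swap for $u'$ happens before the swap for $u$.

Just before the swap for $u$, use Corollary~\ref{cor-move} to raise all
non-atypical labels greater than $u$ which have not been raised yet, starting
from the largest. After the last swap, raise all remaining non-atypical labels
in the same way.

By induction, at each moment the original values which have been raised form an
upper segment of the original values in each coset. So, when we raise a value
$c$, no label equals $c+1$, and Corollary~\ref{cor-move} does apply. For the
same reason, labels which were different stay different. Hence the swap for an
atypical value raises its two labels, and no other swap changes any label. In
the end, every label has been raised exactly once.
\end{proof}

\begin{lemma}\label{lem-witness}
There is a weight $\nu$ with $\g_0$-central character $\chi$ such that
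$E_x^{(1)}\theta L(\nu)=0$.
\end{lemma}

\begin{proof}
Permute the $a$-labels and the $b$-labels of $\lambda$ to obtain a weight $\nu$
whose labels contain, in the middle, a segment
\begin{equation}\label{eq-segment}
(y,\dots,u\,|\,u,\dots,y),
\end{equation}
with $u=x$. Here the left part is strictly decreasing, the right part is
strictly increasing, and each number strictly between $u$ and $y$ appears
exactly once in the segment.

Given a subword of a shuffle with labels \eqref{eq-segment}, where $u<y$, swap
its two middle letters. They become $\delta\varepsilon$, both labeled by $u+1$.
Suppose that $u+1<y$. Then exactly one further letter of the subword has label
$u+1$. If it is an $\varepsilon$, move the $\varepsilon$ which was just swapped
to the right end of the subword. If it is a $\delta$, move the $\delta$ which
was just swapped to the left end. These moves do not change any labels. The
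remaining letters form a subword of the form \eqref{eq-segment}, with $u+1$ in
place of $u$.

When $u+1=y$, the first swap gives a subword
$\varepsilon\delta\varepsilon\delta$ with all labels equal to $y$. Two more
swaps raise all four labels to $y+1$. Thus $L(\nu)$ is a quotient of a Verma
module $\Delta$, for some shuffle, whose $a$- and $b$-labels in $[x,y]$ are
those of $\lambda$ with $x$ and $y$ removed.

Now we compute a Verma filtration of $\theta\Delta$ using
Lemma~\ref{lem-flag}\eqref{flag-a}. By \eqref{eq-gap} and the atypicality of
$x$ and $y$, none of $x-1$, $x$ and $y$ is a color of $\theta$. So the only
factors of $\theta$ which affect labels in $[x,y]$ are $T_{y-1},\dots,T_{x+1}$,
applied in this order. When such a $T_c$ is applied, no label equals $c+1$.
Hence it raises all labels equal to $c$. Consequently, no Verma module in the
filtration of $\theta\Delta$ has a label equal to $x$ or $x+1$. This gives
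$E_x^{(1)}\theta\Delta=0$, and the claim follows.
\end{proof}

Set $L=L(\lambda)$ and $R=R_\chi$, and suppose that $L$ is Kostant positive.
On $R$-modules, $\theta$ is the image of an idempotent
$p\in\End(Y)\otimes R$, for some finite dimensional $Y$. Let
$e'\in p(\End(Y)\otimes R)p$ be the projection of $Y\otimes L$ onto the lowest
eigenspace of $z$ in $\theta L$. By Lemma~\ref{lem-theta}, this eigenspace is
$L_0(\mu)$.

The weight $\mu-\lambda$ is invariant under the Weyl group, so it is a
character of $\g_0$. Hence there is a linear isomorphism
$\varphi:L_0(\lambda)\to L_0(\mu)$ which spans a one-dimensional $\g_0$-module
under the adjoint action. By positivity and \eqref{eq-L}, we have
\begin{displaymath}
\varphi e\in\cL(L,Y\otimes L)=Y\otimes R\quad\text{and}\quad
\varphi^{-1}e'\in\cL(Y\otimes L,L)=Y^*\otimes R.
\end{displaymath}
Therefore the identity $e=(\varphi^{-1}e')\,e'\,(\varphi e)$ can be evaluated
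on any $R$-module. We evaluate it on the module $L(\nu)$ from
Lemma~\ref{lem-witness}. As $eL(\nu)\neq0$, the $\g_0$-submodule
$N=e'(Y\otimes L(\nu))$ of $\theta L(\nu)$ is non-zero.

Both $\g_{-1}$ and the kernel of the central character of $L_0(\mu)$ kill $e'$
in $\End(Y)\otimes R$, so they kill $N$. A $\g_0$-singular vector in $N$ is thus
singular for the opposite Borel subalgebra. It gives a subquotient
$L^{\op}(\mu')$ of $\theta L(\nu)$, where $\mu'$ has the same multisets of
labels as $\mu$. Exactly one $a$-label of $\mu'$ equals $x+1$ and, by
\eqref{eq-gap}, none equals $x$. Now Lemma~\ref{lem-nonzero}\eqref{nz-c} gives
$E_x^{(1)}\theta L(\nu)\neq0$. This contradicts Lemma~\ref{lem-witness} and
proves Theorem~\ref{thm-neg}.

\subsection{Proof of Theorem~A}\label{s5.4}

Condition (b) is equivalent to $R_\chi eR_\chi=R_\chi$. So (a) implies (b) by
Theorem~\ref{thm-pos}. This equality passes to the quotient $U/\Ann L(V)$ of
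$R_\chi$, and hence (b) implies (c) by Lemma~\ref{lem-layer}\eqref{layer-c}.
By Joseph's theorem, (c) implies (d) for every simple Verma module. Finally,
(d) for one simple Verma module implies (a) by Theorem~\ref{thm-neg}.

\section{Atypicality one}\label{s6}

\subsection{Main result}\label{s6.1}

Let $\lambda$ have atypicality one, with atypical value $x$. Let $a_p$ be the
last standard $a$-label equal to $x$, and $b_q$ the first standard $b$-label
equal to $x$. Define $\lambda^\sharp$ by subtracting one from every label in
$x-\Z_{\geq0}$, except for $a_p$ and $b_q$.

\begin{theorem}\label{thm-one}
There is an equivalence $\Phi$ from modules over $U/\Ann L(\lambda)$ to modules
over $U_0/\Ann L_0(\lambda^\sharp)$, given by a translation functor followed by
taking the highest layer. It sends $L(\lambda)$ to $L_0(\lambda^\sharp)$. A
simple module $N$ over $U/\Ann L(\lambda)$ is Kostant positive if and only if
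$\Phi N$ is.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm-one}}\label{s6.2}

Let $s$ be the shuffle \eqref{eq-shuffle} and $\gamma=\varepsilon_p-\delta_q$.
By the choice of $p$ and $q$, none of the swaps leading from the standard
shuffle to $s$ involves two equal labels. The same is true for
$\lambda^\sharp$. Hence $L(\lambda)$ and $L(\lambda^\sharp)$ are the simple
quotients of modules $M$ and $M^\sharp$ of the form $\Delta^s_\gamma$, with the
same labels as $\lambda$ and $\lambda^\sharp$, respectively.

We pass from $M$ to $M^\sharp$ by lowering the non-frozen labels with values
$c\leq x$, in increasing order of $c$. When we come to $c$, no label equals
$c-1$. Since the atypicality is one, the non-frozen labels equal to $c$ are all
$a$-labels or all $b$-labels. If there are $k$ of them, we apply
$E_{c-1}^{(k)}$ or $F_{c-1}^{(k)}$, respectively. As $c-1\neq x$,
Lemma~\ref{lem-flag}\eqref{flag-b} shows that this step satisfies the
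assumptions of Proposition~\ref{prop-equiv}.

Composing the steps, we obtain a translation functor $\theta$ with
$\theta L(\lambda)\cong L(\lambda^\sharp)$. It is a Morita equivalence between
$U/\Ann L(\lambda)$ and $U/\Ann L(\lambda^\sharp)$, and it preserves the answer
to Kostant's problem for simple modules.

The central character $\chi^\sharp$ of $L_0(\lambda^\sharp)$ is non-degenerate.
It has only one atypical value, so it is totally disconnected. By
Theorem~\ref{thm-pos} and Lemma~\ref{lem-layer}\eqref{layer-b}, the functor
$\Phi=e\theta$ is an equivalence as stated. For simple $N$, the module $\Phi N$
is non-zero, so it is the highest layer of $\theta N$. The last claim now
follows from Theorem~A.

\subsection{Consequences}\label{s6.3}

\begin{corollary}\label{cor-one}
Theorem~B holds. In particular, every primitive quotient of $U(\gl(m|1))$ is
Morita equivalent to a primitive quotient of $U(\gl_m)$, and Kostant's problem
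for any simple $\gl(m|1)$-module is equivalent to Kostant's problem for a
simple $\gl_m$-module.
\end{corollary}

\begin{proof}
If $L=L(V)$ is typical, take $L^\sharp=V$ and use Theorem~\ref{thm-pos} and
Lemma~\ref{lem-layer}. If $L$ has atypicality one, then Duflo's theorem and
Lemma~\ref{lem-layer}\eqref{layer-a} give $\Ann L=\Ann L(\lambda)$, for some
$\lambda$ of atypicality one. Take $L^\sharp=\Phi L$. A Morita equivalence
preserves faithful modules, so $\Ann L^\sharp=\Ann L_0(\lambda^\sharp)$, and
Theorem~\ref{thm-one} applies. For $n=1$, the atypicality is always at most
one.
\end{proof}

\begin{corollary}\label{cor-joseph}
Fix the central character of some highest weight $\g$-module. All modules
$L(\lambda)$ with this central character and antidominant $\lambda$ are Kostant
positive if and only if the atypicality is at most one.
\end{corollary}

\begin{proof}
If $\lambda$ is antidominant of atypicality one, then $\lambda^\sharp$ is
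antidominant as well. So the ``if'' part follows from Theorem~A,
Theorem~\ref{thm-one} and Joseph's theorem.

Let the atypicality be $t\geq2$. The charge puts no restrictions on the
atypical values. So we can choose them to be $t$ consecutive integers outside
the support of the charge. Then Theorem~\ref{thm-neg} applies.
\end{proof}

\subsection{Small ranks}\label{s6.4}

For $\gl(2|2)$ and $d\in\Z_{>0}$, the module $L(0,d\,|\,d,0)$ is Kostant
positive if and only if $d\geq2$.

The distance between the atypical values does not determine the answer. For
$\gl(3|2)$, the module $L(0,1,2\,|\,2,0)$ is Kostant negative, while
$L(0,2,3\,|\,2,0)$ is Kostant positive.

Finally, for $\gl(4|1)$, take the degenerate weight $\lambda=(4,4,2,3\,|\,4)$.
Then $\lambda^\sharp=(3,4,1,2\,|\,4)$. Over $\mathfrak{sl}_4$, the module
$L_0(\lambda^\sharp)$ is the simple module in the principal block indexed by
the product of the two commuting simple reflections. It is Kostant negative by
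\cite[Theorem~12]{MS}, and hence so is $L(\lambda)$.

\end{document}
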